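# Lattice fronts lock at every rational: devil's staircases, crystallographic pinning and fully discrete FitzHugh–Nagumo pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a bistable lattice front in a rational direction of space or space-time always persists on an interval of the detuning parameter, provided the coupling is nonnegative and the nonlinearity is entire, for instance cubic. No smallness or genericity is assumed, and the coupling may have infinite range. There are three consequences. The front speed of the backward-Euler Nagumo scheme is a devil's staircase with a plateau at every rational value. The fully discrete FitzHugh–Nagumo system with slow recovery has many stable pulses locked at each positive rational value of this staircase. Finally, crystallographic pinning occurs for the cubic Nagumo equation in every rational direction, at every coupling strength and in every dimension $N\ge2$.

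## 1. Introduction

Let $g(u;r)=u(1-u)(u-r)$ and
$$(Bu)_j=\tau\sum_{m>0}\alpha_m(u_{j+m}+u_{j-m}-2u_j),$$
where $\tau,\alpha_1>0$, $\alpha_m\ge0$ and $\sum\alpha_me^{\nu m}<\infty$ for some $\nu>0$. The backward-Euler Nagumo scheme is
$$\frac{U^n-U^{n-1}}{\Delta t}=BU^n+g(U^n;r), \tag{1}$$
and the FitzHugh–Nagumo scheme is
$$\frac{U^n-U^{n-1}}{\Delta t}=BU^n+g(U^n;r)-W^n,\qquad \frac{W^n-W^{n-1}}{\Delta t}=\rho(U^n-\gamma W^n). \tag{2}$$
A travelling wave of speed $c$ depends only on $j+ns$, where $s=c\Delta t$.

### Previous results

**Speed locking.** Chow, Mallet-Paret and Shen [4] and Hupkes and Van Vleck [10] constructed fully discrete Nagumo fronts. Schouten-Straatman and Hupkes [14] constructed waves with rational $s$ for systems including (2). These waves come in families indexed by a phase. The question left open is whether the relation between $r$ and $c$ really depends on that phase, so that one speed occurs for a whole interval of $r$.

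For (1), multivaluedness was proved in [10] near the anti-continuum limit, where the grid and the time step are both very coarse. For small $\Delta t$ the effect is expected to be exponentially small [10, §5]. For (2), the evidence in [14] is numerical. Devil's staircases have been proved for piecewise affine coupled map lattices, which can be solved explicitly [3, 5].

**Crystallographic pinning.** In continuous time, lattice fronts can be stationary on an interval of $r$ [11]. On $\mathbb Z^2$ this interval depends on the direction of the front.

- For a piecewise linear nonlinearity, Cahn, Mallet-Paret and Van Vleck [2] showed that its endpoints are discontinuous exactly at rational directions. This is called crystallographic pinning. See [6] for the hexagonal lattice.
- Mallet-Paret [13] obtained the discontinuities for nonlinearities close to the piecewise linear one.
- Hoffman and Mallet-Paret [8] obtained them for smooth nonlinearities in the horizontal and vertical directions, under a generic condition. For the cubic they cite numerical evidence.

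Ushiki's theorem [15] says that a planar diffeomorphism extending to an automorphism of $\mathbb C^2$ has no saddle connections. It applies to stationary nearest-neighbour fronts on $\mathbb Z$. General rational speeds and directions lead to recurrences of arbitrarily high or infinite order, where it does not apply.

### Setting

A *normal family* is a function $g\in C^2(\mathbb R\times[0,1])$ with $g_r<0$ for $0<u<1$, such that for $0<r<1$:

- $g(0;r)=g(1;r)=0$, and $g_u(0;r)$ and $g_u(1;r)$ are negative;
- $g(\cdot;r)<0$ on $(0,r)$ and $g(\cdot;r)>0$ on $(r,1)$.

It is *entire* if each $g(\cdot;r)$ is an entire function. Put $G=\max_{[0,1]^2}g_u$. For the cubic, $G=1/3$.

Let $a_k\ge0$, $k\in\mathbb Z^N$, be weights with $\sum a_ke^{\nu|k|}<\infty$ whose support generates the group $\mathbb Z^N$. Write $|a|=\sum a_k$. A *direction* is a vector $\omega\in\mathbb R^N$ such that $\omega\cdot k$ takes both signs on the support. If $a$ is *symmetric*, meaning $a_k=a_{-k}$, every $\omega\ne0$ is a direction. A direction is *rational* if it is a multiple of an integer vector.

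A *profile* is a nondecreasing $\varphi:\mathbb R\to[0,1]$ with limits $0$ and $1$. A *front* is a profile solving
$$F(\varphi):=A_\omega\varphi+g(\varphi;r)=0,\qquad A_\omega\varphi(\xi)=\sum_ka_k\big(\varphi(\xi+\omega\cdot k)-\varphi(\xi)\big). \tag{3}$$
Let $I(\omega)$ be the set of $r\in(0,1)$ for which a front exists. It does not change when $\omega$ is multiplied by a positive number.

Travelling waves of (1) solve (3) with $N=2$, $a_{(\pm m,0)}=\tau\alpha_m$, $a_{(0,-1)}=1/\Delta t$ and $\omega=(1,s)$.

### New results

**Theorem A (locking).** *If $g$ is an entire normal family and $\omega$ is rational, then $I(\omega)$ is empty or an interval of positive length.*

**Theorem B (devil's staircase).** *Let $g$ be an entire normal family and $G\Delta t<1$. For each $r\in(0,1)$ there is exactly one $s=s(r)$ for which (1) has a travelling front. The function $s(\cdot)$ is continuous, nonincreasing and takes both signs. It takes each rational value in its range on an interval of positive length, and each irrational value at a single point.*

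**Theorem C (locked pulses).** *Let $g$ be the cubic, let $0<\Delta t<3$, and let $s>0$ be a rational value of the function in Theorem B. For all but countably many $r_0$ with $s(r_0)=s$, and every*
$$0<\gamma<\frac{9}{(1-2r_0)(2-r_0)},$$
*there is $\delta>0$ with the following property. If $|r-r_0|<\delta$ and $0<\rho<\delta$, then (2) has at least $\delta/\rho$ travelling pulses in $\ell^2\times\ell^2$ with speed exactly $s/\Delta t$. No two are translates of each other, and each is exponentially stable in $\ell^2\times\ell^2$.*

For symmetric $a$, the set $I(\omega)$ is the pinning interval of
$$\dot u(x)=\sum_k a_k\big(u(x+k)-u(x)\big)+g(u(x);r),\qquad x\in\mathbb Z^N.$$
In the setting of [8, 12], it is the set on which the unique wave speed in direction $\omega$ vanishes.

**Theorem D (crystallographic pinning).** *Let $N\ge2$, let $a$ be symmetric and let $g$ be any normal family. Then $I(\omega)=[r_-(\omega),r_+(\omega)]$ is a nonempty compact subinterval of $(0,1)$. Regard $r_\pm$ as functions on the unit sphere.*

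1. *They are continuous at $\omega$ if the coordinates of $\omega$ are rationally independent, or if $r_-(\omega)=r_+(\omega)$.*
2. *If $\omega$ is rational and $r_-(\omega)<r_+(\omega)$, then*
$$r_-(\omega)<\liminf_{\omega'\to\omega,\ \omega'\neq\omega}r_-(\omega'),\qquad \limsup_{\omega'\to\omega,\ \omega'\ne\omega}r_+(\omega')<r_+(\omega).$$
3. *If $g$ is entire, these strict inequalities hold at every rational $\omega$.*

So for the cubic on $\mathbb Z^2$, at every coupling strength, the pinning thresholds are discontinuous exactly at the rational directions.

**Scope.** "Entire" cannot be weakened to "analytic on $[0,1]$". There is a rational bistable nonlinearity for which all translates of $(1+\tanh\xi)/2$ are stationary [7], and such a family prevents pinning [9]. Unlike [14], we do not treat sign-changing $\alpha_m$ or higher-order BDF schemes. In Theorem C, the constant $\delta$ depends on the speed.

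**The main idea.** If $I(\omega)$ were a point, there would be an analytic curve of fronts. On one side of its complexification, all coordinates have positive imaginary part. The imaginary parts solve a real linear equation with a maximum principle, so they stay positive under continuation. This gives a positive, proper, pluriharmonic function, which rules out such a curve. The argument is in Section 4.

Throughout, $C$ and $\delta$ denote positive constants that may change from line to line.

## 2. Fronts and barriers

Call $\varphi$ a *subsolution* if $F(\varphi)\ge0$ and a *supersolution* if $F(\varphi)\le0$. For monotone $\varphi$, passing to the right-continuous version turns either inequality from almost everywhere to everywhere. We do this without comment.

For $K_0$ large, the map $T\varphi=\varphi+F(\varphi)/K_0$ preserves order on functions with values in $[-1,2]$. It commutes with translations and fixes $0$ and $1$. Put $m(\omega)=\sum a_k\,\omega\cdot k$.

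**Lemma 1.** *Let $r\in[0,1]$ and let $\varphi:\mathbb R\to[0,1]$ be nondecreasing and nonconstant. If $\varphi$ is a subsolution and $g(\varphi;r)\le0$, then $m(\omega)>0$. If it is a supersolution and $g(\varphi;r)\ge0$, then $m(\omega)<0$.*

*Proof.* We have $\int A_\omega\varphi=m(\omega)(\varphi(\infty)-\varphi(-\infty))$. If either assertion fails, then $A_\omega\varphi=g(\varphi;r)=0$ a.e. So $\varphi$ is a step function with values in $\{0,r,1\}$. But then $A_\omega\varphi>0$ just to the left of its first jump. ∎

**Lemma 2.** *Let $\omega_j\to\omega$ be directions, $r_j\to r$, and $\varphi_j$ profiles. Sub- and supersolutions refer to $(\omega_j,r_j)$.*

*(a) Let $r\in(0,1)$, and suppose $\varphi_j(-1)\le b\le\varphi_j(1)$ for some $b\in(0,1)\setminus\{r\}$. Suppose $\varphi_j$ is a subsolution on $(-\infty,\Lambda_j)$ and a supersolution on $(-\Lambda_j,\infty)$, where $\Lambda_j\to\infty$. Then a subsequence converges pointwise to a front for $(\omega,r)$.*

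*(b) Let $a$ be symmetric. If all $\varphi_j$ are supersolutions, then $r\ne0$. If all are subsolutions, then $r\ne1$.*

*Proof.* (a) Helly's theorem gives a monotone limit $\varphi$. It solves (3) a.e., because $\varphi_j(\xi_j)\to\varphi(\xi)$ whenever $\xi_j$ tends to a continuity point $\xi$. Its limits at $\mp\infty$ are zeros of $g$ on either side of $b$.

Suppose they are $0$ and $r$. Lemma 1 gives $m(\omega)>0$. Choose $b'\in(r,1)$ and points $t_j$ at which $\varphi_j$ crosses $b'$. Then $t_j\to\infty$, and a subsequence of $\varphi_j(\cdot+t_j)$ converges to a supersolution with values in $[r,1]$. It is nonconstant, since the constant $b'$ is not a supersolution. Lemma 1 gives $m(\omega)<0$, a contradiction. The limits $r$ and $1$ are excluded in the same way.

(b) Translate $\varphi_j$ to cross $1/2$ at the origin. If $r=0$, a limit is a supersolution, and it is nonconstant because $g(\cdot;0)>0$ on $(0,1)$. This contradicts Lemma 1, since $m(\omega)=0$. The other case is the same. ∎

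A *lower barrier* at $(\omega,r)$ is a nondecreasing $\psi\ge0$ that vanishes near $-\infty$ and satisfies
$$r<\psi(\infty)<1,\qquad \inf_{\{\psi>0\}}F(\psi)>0.$$
It is a subsolution. A front lying above it lies strictly above it wherever $\psi>0$, since at a contact point we would have $0=F(\varphi)\ge F(\psi)>0$.

An *upper barrier* is a nondecreasing $\psi\le1$ that equals $1$ near $+\infty$, with $0<\psi(-\infty)<r$ and $\sup_{\{\psi<1\}}F(\psi)<0$.

**Lemma 3.** *(a) If both barriers exist at $(\omega,r)$, then $r$ is an interior point of $I(\omega)$.*

*(b) If $r_1\in I(\omega)$, there is a lower barrier at each $r\in(0,r_1)$ and an upper barrier at each $r\in(r_1,1)$. Hence $I(\omega)$ is an interval.*

*(c) Suppose the coordinates of $\omega$ are rationally independent. If a barrier exists at $(\omega,r)$, then one of the same type exists at $(\omega',r)$ for all $\omega'$ near $\omega$.*

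*Proof.* (a) Translate the lower barrier $\psi$ below the upper one. Then $T^n\psi$ increases to a monotone solution between them, whose limits must be $0$ and $1$. Both barriers remain barriers for nearby $r$.

(b) Let $\varphi$ be a front at $r_1>r$ and put $\psi=(\varphi-\varepsilon)_+$. Where $\psi>0$,
$$F(\psi)\ge\big[g(\varphi-\varepsilon;r)-g(\varphi;r)\big]+\big[g(\varphi;r)-g(\varphi;r_1)\big].$$
The second bracket is nonnegative. When $\varphi$ lies in fixed small neighbourhoods of $0$ and $1$, the first is at least a positive multiple of $\varepsilon$. Elsewhere the first is $O(\varepsilon)$ and the second is bounded away from zero. So $\psi$ is a lower barrier for small $\varepsilon$. For $r>r_1$ use $\min(\varphi+\varepsilon,1)$.

(c) We treat lower barriers. Rounding the values down to a fine grid, we may assume
$$\psi=\sum_{i=1}^nh_i1_{[t_i,\infty)},\qquad F(\psi)\ge\eta>0\ \text{ on }\{\psi>0\}.$$
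Choose $R$ with $\sum_{|k|>R}a_k<\eta/4$. In each class of the $t_i$ modulo $\omega\cdot\mathbb Z^N$, choose a representative $t$. Write $t_i=t+\omega\cdot l_i$ and set $t_i'=t+\omega'\cdot l_i$.

Since $k\mapsto\omega\cdot k$ is injective, every equality among the finitely many numbers $t_i-\omega\cdot k$, $|k|\le R$, also holds for the numbers $t_i'-\omega'\cdot k$. So does every strict inequality, if $\omega'$ is near $\omega$. Put $\psi'=\sum h_i1_{[t_i',\infty)}$. For each $\xi'$ there is then a $\xi$ with
$$\psi'(\xi'+\omega'\cdot k)=\psi(\xi+\omega\cdot k)\qquad\text{for all }|k|\le R.$$
Thus $\psi'$ is a lower barrier at $(\omega',r)$. ∎

## 3. Local theory in a rational direction

Scale the rational direction $\omega$ to a primitive integer vector. Then $A=A_\omega$ acts on sequences. We pass between functions and sequences by restriction to $\mathbb Z$ and by $\varphi(\xi)=U_{\lfloor\xi\rfloor}$.

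The jumps $\omega\cdot k$ with $a_k>0$ have both signs and generate $\mathbb Z$. Hence any site can be reached from any other by a chain of jumps. Let $e_n=1$ for $n\ge0$ and $e_n=0$ for $n<0$. Let $c_0$ be the space of null sequences with the supremum norm.

**Lemma 4.** *Let $c\in\ell^\infty$ satisfy $\operatorname{Re}c_n\le-\kappa<0$ outside a finite set $J$. In (a) and (b), let $c$ and $w$ be real and $w$ bounded.*

*(a) Suppose $w\ge0$. If $w_n=0$ and $((A+c)w)_n\le0$, then $w$ vanishes at all sites one jump from $n$. So if $(A+c)w\le0$ everywhere, then $w\equiv0$ or $w>0$.*

*(b) If $(A+c)w\ge0$ off $J$ and $w\le0$ on $J$, then $w\le0$.*

*(c) The problem $(A+c)w=f$ off $J$, with $w|_J$ prescribed, is uniquely solvable in $\ell^\infty$ and in $c_0$. Hence $A+c$ is Fredholm of index zero on both spaces. If $f=0$, then $|w_n|\le Ce^{-\delta|n|}\max_J|w|$, with constants depending only on $A,J,\kappa$.*

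*Proof.* Part (a) is immediate. In (b), if $M=\sup w>0$, then $(|a|+\kappa)w_n\le|a|M$ wherever $w_n>0$, which is impossible.

In (c), solvability follows by contraction, since $\big||a|-c_n\big|\ge|a|+\kappa$ off $J$. If $f=0$, then $(A-\kappa)|w|\ge0$ off $J$. For small $\delta$ we have $(A-\kappa)e^{-\delta|n|}\le0$, so (b) gives the decay. ∎

If $V$ solves (3), its differences $V_{n+1}-V_n$ solve a linear equation $(A+c)d=0$. Here $c_n$ is the mean of $g_u$ on the segment from $V_n$ to $V_{n+1}$. Lemma 4 therefore has three consequences.

- Every front satisfies $0<U_n<U_{n+1}<1$.
- Every real solution in $e+c_0$ close to a front, at a nearby value of $r$, is a front. Its differences are positive on a large $J$ by closeness, and nonnegative elsewhere by (b).
- Solutions $V\in e+c_0$ satisfy
$$|V_n-e_n|\le Ce^{-\delta|n|}, \tag{4}$$
locally uniformly in $V$. For entire $g$ this includes complex solutions.

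Let $U$ be a front at $r$ and put $L=A+g_u(U;r)$. Choose a finite $J\ni0$ outside which $g_u(U_n;r)\le-\kappa<0$. Extend $x\in\mathbb R^J$ to the bounded sequence $Ex$ with $LEx=0$ off $J$. By Lemma 4(b), $E$ preserves positivity. So the matrix $x\mapsto(LEx)|_J$ has nonnegative off-diagonal entries. The Perron–Frobenius theorem and Lemma 4 give $\lambda\in\mathbb R$ and an exponentially decaying $v$ with
$$v>0,\qquad Lv=\lambda1_Jv. \tag{5}$$

**Lemma 5.** *If $\lambda\ne0$, then $r$ is an interior point of $I(\omega)$.*

*Proof.* Let $z^1$ be bounded, with $z^1=0$ on $J$ and $Lz^1=1$ off $J$. Then $z^1\le0$ by Lemma 4(b), and the equation gives $z^1_n\le-1/(|a|-g_u(U_n;r))$ off $J$. For large $C$, the sequence
$$z=z^1+C\lambda v \tag{6}$$
satisfies $Lz\ge1$ everywhere and $\limsup_{|n|\to\infty}z_n<0$.

For small $\varepsilon>0$ we get $F(U+\varepsilon z)\ge\varepsilon/2$ and $F(U-\varepsilon z)\le-\varepsilon/2$. Since $T$ preserves order and commutes with shifts,
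$$n\mapsto\sup_{i\le n}(U_i+\varepsilon z_i)_+\qquad\text{and}\qquad n\mapsto\inf_{i\ge n}\min(U_i-\varepsilon z_i,1)$$
are a lower and an upper barrier. Apply Lemma 3(a). ∎

**Lemma 6.** *Let $\lambda=0$ and $\theta_0=U_0$. For $(\theta,r')$ near $(\theta_0,r)$, the problem*
$$AV+g(V;r')=\beta1_{\{0\}},\qquad V_0=\theta,\qquad V\in e+c_0,$$
*has a unique solution $(V,\beta)=(U(\theta,r'),\beta(\theta,r'))$ near $(U,0)$. It is $C^2$, with $\partial_\theta U>0$ and $\partial_{r'}\beta<0$. The equation $\beta=0$ defines a curve $r'=\hat r(\theta)$, and $\hat r(\theta)\in I(\omega)$.*

*Proof.* We first show that a bounded $z$ with $Lz\ge0$ off $\{0\}$ and $z_0\le0$ is nonpositive. Let $t=\max_Jz/v$. If $t\le0$, use Lemma 4(b). If $t>0$, then $w=tv-z\ge0$ by Lemma 4(b), $w_0>0$, and $w$ has a zero. By Lemma 4(a), the zero spreads along a chain of jumps until it reaches $0$, a contradiction.

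It follows that $(z,\beta)\mapsto(Lz-\beta1_{\{0\}},z_0)$ is injective on $c_0\times\mathbb R$. It has index zero, so the implicit function theorem applies.

At the base point $\partial_\theta U=v/v_0$. Positivity persists nearby on $J$ by continuity, and elsewhere by Lemma 4(a,b).

At the base point, $z=\partial_{r'}U$ satisfies $Lz=-g_r>0$ off $\{0\}$ and $z_0=0$. Hence $z\le0$, so $(Lz)_0\le0$ and
$$\partial_{r'}\beta=(Lz)_0+g_r(U_0;r)<0.$$
Finally, the solutions with $\beta=0$ are close to $U$, so they are fronts. ∎

## 4. Proof of Theorem A

Fix $r$ and write $g$ for the entire function $g(\cdot;r)$. Let $\mathcal S$ be the set of complex solutions $V\in e+c_0$ of $AV+g(V)=0$, and put
$$\mathcal S^+=\{V\in\mathcal S:\ \operatorname{Im}V_n>0\text{ for all }n\}.$$

**Proposition 7.** *Every point of $\mathcal S^+$ is isolated in $\mathcal S$.*

*Proof.* **Step 1: positivity persists.** For $V\in\mathcal S$, the sequence $y=\operatorname{Im}V$ solves the real equation
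$$(A+c)y=0,\qquad c_n=\int_0^1\operatorname{Re}g'(\operatorname{Re}V_n+ity_n)\,dt.$$
By Lemma 4(a), if $y\ge0$ and $y_0>0$, then $V\in\mathcal S^+$.

The limits of $c_n$ are $g'(0)<0$ and $g'(1)<0$. So for all $V'\in\mathcal S$ near $V$, the corresponding coefficients are at most some $-\kappa<0$ outside one finite set $J\ni0$. By Lemma 4(b), such a $V'$ lies in $\mathcal S^+$ as soon as $\operatorname{Im}V'>0$ on $J$. In particular, $\mathcal S^+$ is open in $\mathcal S$.

**Step 2: non-isolated points lie on discs.** Near $V\in\mathcal S$, take $J$ large. By Lemma 4(c) and the holomorphic implicit function theorem, the equations off $J$ determine the coordinates off $J$ as a holomorphic $c_0$-valued function of those in $J$. So $\mathcal S$ is locally an analytic subset of $\mathbb C^J$. A non-isolated point of a complex analytic set is the centre of a nonconstant holomorphic disc in that set.

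**Step 3: the coordinates omit a disc.** Put $h(z)=|a|z-g(z)$. For $V\in\mathcal S^+$,
$$h(V_0)=\sum_ka_kV_{\omega\cdot k}$$
has positive imaginary part.

A nonnegative harmonic function on the upper half-plane that vanishes continuously on $\mathbb R$ is a multiple of $\operatorname{Im}z$. Since $h$ is entire, real on $\mathbb R$ and not affine, $\operatorname{Im}h$ must be negative on some disc $D$ in the upper half-plane. Let $\zeta$ be its centre. Then $V_0\notin D$ for all $V\in\mathcal S^+$.

On the closed upper half-plane with $D$ removed, the function
$$\Gamma(z)=\log\left|\frac{z-\bar\zeta}{z-\zeta}\right|$$
is bounded and harmonic. It vanishes on $\mathbb R$ and is positive elsewhere.

**Step 4: an extremal solution.** For $V\in\mathcal S$ with $\operatorname{Im}V\ge0$, define
$$P(V)=\sum_n(1+|n|)\operatorname{Re}\sqrt{-i(V_n-e_n)},\qquad Q(V)=\sum_n\frac{2^{-|n|}}{|V_n+i|^2}\le3,$$
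using the principal square root. Since $-i(V_n-e_n)$ has nonnegative real part,
$$P(V)\ge2^{-1/2}\sum_n(1+|n|)\,|V_n-e_n|^{1/2}. \tag{7}$$
By (4), the series for $P$ converges locally uniformly. So $P$ is harmonic along holomorphic discs in $\mathcal S^+$.

Suppose the set $Y$ of non-isolated points of $\mathcal S^+$ is nonempty. Put
$$\Xi(V)=\Gamma(V_0)-\varepsilon P(V)+\varepsilon Q(V),$$
with $\varepsilon>0$ so small that $\Xi>4\varepsilon$ at some point of $Y$. The function $\Xi$ is bounded above. Along a maximising sequence $V^j\in Y$, eventually $\Gamma(V^j_0)\ge\varepsilon$ and $P(V^j)\le C$.

By (7), $|V^j_n-e_n|\le C(1+|n|)^{-2}$. So a subsequence converges in norm to some $V\in\mathcal S$ with $\operatorname{Im}V\ge0$. Since $\Gamma(V_0)\ge\varepsilon$, we have $\operatorname{Im}V_0>0$, and Step 1 gives $V\in\mathcal S^+$. A limit of non-isolated points is non-isolated. Thus $V\in Y$, and $V$ maximises $\Xi$ on $Y$.

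By Steps 1 and 2, there is a nonconstant holomorphic disc $f$ in $\mathcal S^+$ centred at $V$. All its points lie in $Y$. The function $\Xi\circ f$ is subharmonic and has an interior maximum, so it is constant. Its Laplacian is
$$4\varepsilon\sum_n2^{-|n|}\frac{|f_n'|^2}{|f_n+i|^4}.$$
Hence every $f_n$ is constant, a contradiction. ∎

*Proof of Theorem A.* By Lemma 3, it suffices to exclude $I(\omega)=\{r\}$. In that case take a front $U$. Lemma 5 gives $\lambda=0$. Lemma 6 gives $\hat r\equiv r$, so $\beta(\theta,r)=0$ for real $\theta$ near $\theta_0$.

By the holomorphic implicit function theorem, $U(\theta,r)$ and $\beta(\theta,r)$ extend holomorphically in $\theta$, and $\beta$ still vanishes. Thus $U(\theta,r)\in\mathcal S$.

Since $\partial_\theta U(\theta_0,r)>0$, the imaginary part of $U(\theta_0+it,r)$ is positive on any given finite set for small $t>0$. By Step 1, this solution lies in $\mathcal S^+$. It is not isolated, because $U_0(\theta,r)=\theta$. This contradicts Proposition 7. ∎

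## 5. The devil's staircase

**Proposition 8.** *Let $g$ be a normal family, $a$ symmetric, $\omega\ne0$ and $\sigma>G$. For each $r\in(0,1)$ there is exactly one $s=s(r)$ for which a profile solves*
$$A_\omega\varphi+\sigma\big(\varphi(\cdot-s)-\varphi\big)+g(\varphi;r)=0. \tag{8}$$
*The function $s(\cdot)$ is continuous and nonincreasing. It is positive near $0$ and negative near $1$.*

*Proof.* Equation (8) is an instance of (3) on $\mathbb Z^{N+1}$ with direction $(\omega,s)$. Write $T_s$ for its order-preserving map.

**Existence.** Fix $b\in(0,1)\setminus\{r\}$. Choose $\delta$ small and then $S$ large so that
$$\sum a_ke^{\delta\omega\cdot k}+\sigma e^{-\delta S}<|a|+\sigma-G. \tag{9}$$
The profiles equal to $0$ to the left of $-\Lambda$ and to $1$ to the right of $\Lambda$ form a compact convex subset of $L^1(-\Lambda,\Lambda)$. On its product with $[-S,S]$, consider the map that replaces $\varphi$ by $T_s\varphi$ on $(-\Lambda,\Lambda)$, and replaces $s$ by the point of $[-S,S]$ nearest to $s+\int_0^1\varphi-b$. This map is continuous. Schauder's theorem gives a fixed point, which solves (8) on $(-\Lambda,\Lambda)$.

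Suppose $s=S$, so that $\int_0^1\varphi\ge b$. Let $M=\operatorname{ess\,sup}\varphi(\xi)e^{-\delta(\xi-\Lambda)}$. If $M>1$, this supremum is approached in $(-\Lambda,\Lambda)$. There (8) and $g(u;r)\le Gu$ give
$$(|a|+\sigma-G)M\le\Big(\sum a_ke^{\delta\omega\cdot k}+\sigma e^{-\delta S}\Big)M,$$
contrary to (9). So $M\le1$, which gives $\int_0^1\varphi<b$ for large $\Lambda$, a contradiction. The same argument for $1-\varphi(-\xi)$ excludes $s=-S$.

Hence $\int_0^1\varphi=b$. Let $\Lambda\to\infty$ and apply Lemma 2(a).

**Uniqueness and monotonicity.** Suppose $\varphi$ and $\tilde\varphi$ solve (8) at $(r,s)$ and $(\tilde r,\tilde s)$, with $r\le\tilde r$ and $d=\tilde s-s>0$. Put
$$M(t)=\sup_\xi\big(\tilde\varphi(\xi)-\varphi(\xi+t)\big).$$
This function is nonnegative and nonincreasing, and tends to $1$ as $t\to-\infty$. Subtracting the equations at nearly maximising points gives
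$$(\sigma-G)M(t)\le\sigma M(t+d). \tag{10}$$

For large $t$, wherever $\tilde\varphi(\xi)>\varphi(\xi+t)$, the two values are both near $0$ or both near $1$. Then $G$ can be replaced in (10) by a negative constant, which forces $M(t)=0$. Now (10) gives $M\equiv0$, a contradiction.

**Continuity and signs.** Continuity follows from monotonicity, uniqueness and Lemma 2(a). If $s(r)\le0$, then $\varphi$ is a supersolution of the symmetric equation (3). By Lemma 2(b), this is impossible for small $r$. Likewise $s(r)<0$ near $1$. ∎

*Proof of Theorem B.* Apply Proposition 8 with $N=1$ and $\sigma=1/\Delta t$. The level set $\{r:s(r)=s_0\}$ is $I((1,s_0))$ for the space-time weights of Section 1. If $s_0$ is a rational value, this set has positive length by Theorem A.

Suppose $s_0$ is irrational and the level set has an interior point $r$. Lemma 3(b) gives both barriers at $r$. By Lemma 3(c,a), we have $r\in I((1,s'))$ for all $s'$ near $s_0$. This contradicts uniqueness of the speed. ∎

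## 6. Crystallographic pinning

In this section $a$ is symmetric. As in [8], fronts in nearby directions will be shown to converge to a front carrying a single step. We exclude such steps by a Liouville theorem, whose last part is a discrete version of an energy argument familiar from work on De Giorgi's conjecture [1].

**Lemma 9.** *Let $\omega$ be a primitive integer vector, let $\eta\perp\omega$ be a unit vector, and let $U$ be a front at $r=\min I(\omega)$. For $x=(n,y)\in\mathbb Z\times\mathbb R$, put $x_k=(n+\omega\cdot k,\ y+\eta\cdot k)$. Suppose $u:\mathbb Z\times\mathbb R\to[0,1]$ is nondecreasing in $y$, satisfies $u(n,-\infty)=U_n$, and solves*
$$\sum_ka_k\big(u(x_k)-u(x)\big)+g(u(x);r)=0. \tag{11}$$
*Then $u(n,y)=U_n$ for all $y$.*

*Proof.* By Lemma 5, $\lambda=0$. Use Lemma 6, and write $U(\theta)=U(\theta,r)$ and $v=\partial_\theta U>0$ on a short interval $[\theta_0,\theta_1]$. Since $\hat r(\theta)\ge r$ and $\beta$ decreases in its second argument,
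$$\beta(\theta,r)\ge0.$$

Let $L_\theta=A+g_u(U(\theta);r)$. Off $J$ we have $g_u\le-\kappa/2$ and
$$L_\theta v=0,\qquad L_\theta\partial_\theta v=-g_{uu}v^2,\qquad L_\theta(v^2)\ge-g_uv^2\ge\tfrac\kappa2v^2.$$
The last relation uses $A(v^2)\ge2vAv$. Apply Lemma 4(b) to $\partial_\theta v+C_1v^2-C_2v$, with $C_1$ and then $C_2$ large. It gives $\partial_\theta v\le C_2v$, uniformly in $n$ and $\theta$. So $v_n(\theta)e^{-C_2\theta}$ is nonincreasing in $\theta$. Hence, for all $\theta,\theta'$ in the interval,
$$U_n(\theta')-U_n(\theta)\ge C_2^{-1}v_n(\theta')e^{-C_2\theta'}\big(e^{C_2\theta'}-e^{C_2\theta}\big). \tag{12}$$

Define $\theta(x)\in[\theta_0,\theta_1]$ by $U_n(\theta(x))=\min(u(x),U_n(\theta_1))$. If $\theta(x)<\theta_1$, subtract the equation for $U(\theta(x))$ from (11). Since $\beta\ge0$, we obtain
$$\sum_ka_k\big[U_{n+\omega\cdot k}(\theta(x_k))-U_{n+\omega\cdot k}(\theta(x))\big]\le0. \tag{13}$$
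Put
$$H(x)=e^{C_2\theta_1}-e^{C_2\theta(x)}\ge0,\qquad \pi(x)=v_n(\theta(x))e^{-C_2\theta(x)},\qquad b_k(x)=a_k\pi(x)\pi(x_k),$$
and write $\nabla_kH=H(x_k)-H(x)$. By (12) and (13),
$$\sum_kb_k\nabla_kH\ge0.$$
This also holds where $\theta(x)=\theta_1$, since $H(x)=0$ there. Consequently $\sum b_k(\nabla_kH)^2\le\sum b_k\nabla_k(H^2)$.

The weights satisfy $b_{-k}(x_k)=b_k(x)$. By Lemma 4(c), they also satisfy $b_k(x)\le Ca_ke^{-\delta|n|}$. Let $\chi=(1-|y|/R)_+$, and let $\int$ denote summation over $n,k$ and integration over $y$. Symmetry gives
$$\int\chi\,b_k(\nabla_kH)^2\le-\frac12\int b_k\,\nabla_k\chi\,\nabla_k(H^2)\le C\int b_k|\nabla_k\chi||\nabla_kH|. \tag{14}$$
We have $\|\nabla_k\chi\|_{L^1(dy)}\le2|k|$ and $\|\nabla_k\chi\|^2_{L^2(dy)}\le2|k|^2/R$. The first bound shows, on letting $R\to\infty$, that $\mathcal E=\int b_k(\nabla_kH)^2$ is finite. The second bounds the right side of (14) by $C(\mathcal E/R)^{1/2}$. Hence $\mathcal E=0$.

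Thus $\theta(x_k)=\theta(x)$ a.e. for $k$ in the support of $a$, and so for all $k\in\mathbb Z^N$. As $\omega$ is rational, some $k$ has $\omega\cdot k=0\ne\eta\cdot k$. So $\theta(n,\cdot)$ is periodic and monotone. It therefore equals its limit $\theta_0$ at $-\infty$. ∎

*Proof of Theorem D.* The set $I(\omega)$ is the zero set of the function in Proposition 8, so it is a nonempty compact interval. By Lemma 2, $r_-$ is lower semicontinuous and $r_+$ is upper semicontinuous.

**Part 1.** Semicontinuity settles the case $r_-(\omega)=r_+(\omega)$. Now let the coordinates of $\omega$ be rationally independent, and let $r<r_+(\omega)$. By Lemma 3(b,c), there is a lower barrier at $(\omega',r)$ for all $\omega'$ near $\omega$. If $r_+(\omega')<r$, there would also be an upper barrier, giving the contradiction $r\in I(\omega')$. So $r_+$ is also lower semicontinuous at $\omega$. The argument for $r_-$ is the same.

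**Part 2.** The reflection $(u,r,\xi)\mapsto(1-u,1-r,-\xi)$ preserves the class of normal families, so it suffices to treat $r_-$. Scale $\omega$ to a primitive integer vector and put $r=r_-(\omega)$.

If the claim fails, there are fronts $\varphi_j$ at $(\omega+\varepsilon_j\eta_j,r_j)$, where $r_j\to r$, $\varepsilon_j\downarrow0$, and the unit vectors $\eta_j\perp\omega$ tend to some $\eta$. By Lemma 2(a), we may assume after translation that $\varphi_j$ converges to a front $\varphi$.

Since $r<r_+(\omega)$, there is a lower barrier $\psi$ at $(\omega,r)$. Put
$$t_j=\inf\{t:\varphi_j(n+t)\ge\psi_n\text{ for all }n\in\mathbb Z\},\qquad u_j(n,y)=\varphi_j(n+t_j+\varepsilon_jy).$$
The $t_j$ are bounded, because $\varphi_j\to\varphi$, $\psi$ vanishes near $-\infty$, and $0<\psi(\infty)<1$. We have $u_j(n,1)\ge\psi_n$ for all $n$, and $u_j(n_j,-1)<\psi_{n_j}$ for some $n_j$. The $n_j$ are bounded for the same reasons, so we may assume $n_j=n_*$.

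By Helly's theorem, a subsequence of $u_j$ converges pointwise to a solution $u$ of (11). The sequence $U_n=u(n,-\infty)$ is a monotone solution of (3) lying between two translates of $\varphi$, so it is a front. Lemma 9 gives $u(n,y)=U_n$. Hence $U\ge\psi$ and $U_{n_*}=\psi_{n_*}>0$. A front cannot touch a lower barrier, so this is a contradiction.

**Part 3** follows from Part 2 and Theorem A. ∎

## 7. Locked FitzHugh–Nagumo pulses

We prove Theorem C. Write $s=q/p$ in lowest terms, put $\sigma=1/\Delta t$, and index waves by $l=pj+qn\in\mathbb Z$. For complex $|\zeta|\le1$, define
$$(B_px)_l=\tau\sum_m\alpha_m(x_{l+pm}+x_{l-pm}-2x_l),$$
$$(D_\zeta x)_l=\sigma(x_l-\zeta x_{l-q}),\qquad K_\zeta=\rho(D_\zeta+\rho\gamma)^{-1}.$$
The operator of Section 3 is $A=B_p-D_1$. A pulse is a nonzero pair $(u,K_1u)$ with $u\in\ell^2$ and
$$Au+g(u;r)-K_1u=0. \tag{15}$$

The operator $K_\zeta$ is convolution with a geometric sequence whose $\ell^1$ norm is at most $1/\gamma$ and whose $\ell^2$ norm is $O(\sqrt\rho)$. Hence
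$$\|K_\zeta\|_{2\to2}\le1/\gamma,\qquad \|K_\zeta\|_{1\to2}+\|K_\zeta\|_{2\to\infty}\le C\sqrt\rho. \tag{16}$$
The quadratic forms of $-B_p$ and $D_\zeta$, and hence of $K_\zeta$, have nonnegative real part.

**Step 1: a stable Nagumo front.** For the cubic, the curves $\hat r$ of Lemma 6 are real analytic. If $L$ has a kernel at a point of such a curve, that kernel is spanned by $\partial_\theta U$. Then $\partial_\theta\beta=0$, so $\hat r'=0$. By separability, countably many of these curves contain all fronts with $\lambda=0$. Each has only countably many critical values. So $\lambda=0$ occurs for only countably many $r$.

Let $r_0$ be any other interior point of the plateau. Take a lower barrier $\psi$ and the front $U=\lim T^n\psi$ from Lemma 3(a). Then $U>\psi$, and $U$ lies below every supersolution that lies above $\psi$ and has values in $[-1,2]$.

Suppose $\lambda>0$. We can choose $z$ in (6) with $z_0>0$. Only finitely many $z_n$ are positive, so $U-\varepsilon z$ is a supersolution above $\psi$ for small $\varepsilon$. It lies below $U$ at $0$, a contradiction. Thus $\lambda<0$.

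We claim that
$$L_\zeta=B_p-D_\zeta+g_u(U;r_0)\quad\text{is injective on }\ell^\infty\text{ for }|\zeta|\le1. \tag{17}$$
Indeed, $L_\zeta x=0$ implies $L|x|\ge0$. Let $t=\max_J|x|/v$ and $w=tv-|x|$. Then $Lw\le t\lambda1_Jv$, and $w\ge0$ by Lemma 4(b). At a zero of $w$ in $J$ we have $Lw\ge0$. This forces $t=0$, and so $x=0$.

In particular, $L$ is invertible on $\ell^\infty$. For $(r,w)$ near $(r_0,0)$, with $w$ now a constant, the equation $AV+g(V;r)=w$ has a solution $U^{r,w}$ near $U$. Let $h_-(w)<h_+(w)$ be the outer roots of $g(\cdot;r)=w$. By Lemma 4(c) applied to differences, $U^{r,w}$ tends to these roots exponentially, uniformly in $(r,w)$.

**Step 2: approximate pulses.** By symmetry $s(1/2)=0$, so $r_0<1/2$. Put
$$u_*=\tfrac23(1+r),\qquad w_*=g(u_*;r)=\tfrac19u_*(1-2r)(2-r)>0.$$
The cubic satisfies $g(u;r)+g(u_*-u;r)=w_*$. Therefore $h_+(w_*)=u_*$, and on a neighbourhood of $[0,w_*]$ the roots $h_\pm$ are smooth and decreasing, with $g_u(h_\pm;r)<0$.

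The hypothesis on $\gamma$ says that $\gamma w_*<u_*$ at $r_0$. So the solution of
$$\sigma q\,w'=h_+(w)-\gamma w,\qquad w(0)=0,$$
reaches $w_*$ at a finite time $t_*$ when $r=r_0$.

Let $\ell$ be an integer with $\rho\ell$ near $t_*$. All limits below are taken as $(r,\rho,\rho\ell)\to(r_0,0,t_*)$. Define a continuous function $w(t)$ as follows. It vanishes for $t\le0$, solves the equation above on $[0,\rho\ell]$, and solves $\sigma q\,w'=h_-(w)-\gamma w$ afterwards. It decays exponentially.

Put $\bar w_l=w(\rho l)$. Let $H_l=h_+(\bar w_l)$ for $0\le l<\ell$, and $H_l=h_-(\bar w_l)$ otherwise. The sequence
$$V=u_*-U^{r,\,w_*-\bar w_\ell}$$
solves $AV+g(V;r)=\bar w_\ell$ and runs from $h_+(\bar w_\ell)$ to $h_-(\bar w_\ell)$. Define
$$\bar u=H+X+X',\qquad X=U^{r,0}-e,\qquad X'_l=V_{l-\ell}-\begin{cases}h_+(\bar w_\ell),&l<\ell,\\ h_-(\bar w_\ell),&l\ge\ell.\end{cases}$$
The corrections $X$ and $X'$ decay exponentially away from $0$ and $\ell$ respectively.

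We estimate $\mathcal R=A\bar u+g(\bar u)-\bar w$, suppressing $r$. Write $\bar u=U^{r,0}+y$. The increments of $y$ are $O(\rho+e^{-\delta|l-\ell|})$. So for $l\le\ell/2$,
$$(Ay)_l=O(\rho),\qquad y_l=O\big(\rho(1+|l|)\big),\qquad g(e_l+y_l)=\bar w_l+O(\rho).$$
Also, since $g(e_l)=0$,
$$g(U^{r,0}_l+y_l)-g(U^{r,0}_l)-g(e_l+y_l)=O(|X_l||y_l|)=O(\rho).$$
Thus $\mathcal R_l=O(\rho)$ for $l\le\ell/2$. The same computation around $V_{l-\ell}$ covers $l>\ell/2$.

Moreover $|\bar u_l|+|\bar w_l|\le Ce^{-\delta\rho|l|}$. Hence $|\mathcal R_l|\le C\min(\rho,e^{-\delta\rho|l|})$, which gives $\|\mathcal R\|_2\to0$.

Next,
$$K_1\bar u-\bar w=K_1(X+X'+Z),\qquad Z=H-\gamma\bar w-\rho^{-1}D_1\bar w.$$
By the differential equations for $w$, the sequence $Z$ is bounded. It is $O(\rho e^{-\delta\rho|l|})$ except at $O(1)$ indices near $0$ and $\ell$. So $X+X'+Z$ is the sum of a term bounded in $\ell^1$ and a term that is $O(\sqrt\rho)$ in $\ell^2$. By (16), $\|K_1\bar u-\bar w\|_2\to0$. Thus the residual of $\bar u$ in (15) tends to zero in $\ell^2$.

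**Step 3: exact pulses.** Put $M_\zeta(u)=B_p-D_\zeta+g_u(u;r)-K_\zeta$. We claim that, near the limit,
$$\|M_\zeta(\bar u)x\|_2\ge\kappa_1\|x\|_2\qquad(|\zeta|\le1) \tag{18}$$
with a fixed $\kappa_1>0$.

Otherwise, along a sequence of parameters with $\zeta$ convergent, there are unit vectors $x^i$ with $M_\zeta(\bar u)x^i\to0$. By (16), $K_\zeta x^i\to0$ uniformly. Since $g_u(u_*-U)=g_u(U)$, all pointwise limits of subsequences of $x^i$ and of $x^i_{\cdot+\ell}$ lie in the kernel of $L_\zeta$. By (17), they vanish.

Outside windows of fixed size around $0$ and $\ell$, we have $g_u(\bar u)\le-\kappa<0$. The mass of $x^i$ in these windows tends to zero. Therefore
$$\operatorname{Re}\langle M_\zeta(\bar u)x^i,x^i\rangle\le-\kappa+o(1),$$
a contradiction. This proves (18).

The operator $M_1(\bar u)$ is a finite-rank perturbation of a strictly dissipative operator. It therefore has index zero, and (18) bounds its inverse. The nonlinear remainder in (15) is uniformly quadratic in $\ell^2$. The contraction principle gives a solution $u$ with $\|u-\bar u\|_2\to0$, and (18) holds for $u$ with $\kappa_1/2$.

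The number of admissible $\ell$ is at least a constant times $1/\rho$. The first and last indices at which $u_l>u_*/2$ are $O(1)$ and $\ell+O(1)$. So only $O(1)$ of these pulses can be translates of a given one. This gives the stated count.

**Step 4: stability.** Eliminating $W^n$ from (2) leaves an equation for $U^n$ that is smooth and strongly monotone on $\ell^2$, because $g_u\le1/3<\sigma$ on $\mathbb R$. So (2) defines a smooth map of $\ell^2\times\ell^2$. Let $\Psi$ be its $p$-th iterate followed by the shift back by $q$ sites. The pulse is a fixed point of $\Psi$.

Suppose $D\Psi$ has spectral radius at least $1$ there. A spectral value $\mu$ of maximal modulus is an approximate eigenvalue. So there is a sequence of solutions $(x^n,y^n)_{0\le n\le p}$ of the linearised scheme with
$$\|(x^0,y^0)\|_2=1,\qquad (x^p,y^p)-\mu\,(x^0,y^0)_{\cdot+q}\to0.$$
Choose $\zeta$ with $\zeta^p=1/\mu$, so that $|\zeta|\le1$. Every integer is uniquely $pj+qn$ with $1\le n\le p$. Set
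$$(\tilde x,\tilde y)_{pj+qn}=\zeta^n(x^n_j,y^n_j).$$
The linearised scheme becomes $\tilde y-K_\zeta\tilde x\to0$ and $M_\zeta(u)\tilde x\to0$ in $\ell^2$. By (18), $(\tilde x,\tilde y)\to0$, contradicting the normalisation.

So the spectral radius is less than $1$, and the pulse is exponentially stable. ∎
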